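\documentclass[aps,pra,twocolumn,nofootinbib,10pt]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\renewcommand{\epsilon}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Poly}{Poly}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\MIS}{\vert\mathrm{MIS}\vert}
\newcommand{\rem}{r_{\mathrm{em}}}
\newcommand{\Nem}{N_{\mathrm{em}}}

\begin{document}

\title{Exact combinatorial optimization from defective Rydberg arrays:\\
crossing the barrier of interpretability}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Rydberg atom arrays reach the Maximum Independent Set (MIS) problem on generic graphs through embeddings into unit-disk graphs.
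For the Crossing Lattice embedding of an $N$-vertex graph, discarding defective chains amplifies errors by a factor of order $N$ and requires a density of defects $o(1/N)$, a barrier that was expected to be generic.
We construct an embedding that crosses it.
It has bounded weights, a polynomial-time interpretation, and $O(N^2)$ atoms for sparse graphs or $O(N^2\log^2N)$ atoms for arbitrary graphs.
Given a feasible target size, it yields an independent set of that size from every configuration whose excess energy is below a constant times $N$.
With probability $1-2^{-\Omega(N)}$, it also does so at a constant density of locally stochastic defects and, after a calibration of the weights, in the Gibbs state at a constant temperature.
A binary search on the target then gives an exact MIS.
The atom count and the worst-case tolerance are optimal up to factors $N^{o(1)}$ under a hypothesis on the hardness of 3SAT.
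The result is asymptotic, with very large constants, and assumes an ideal blockade.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Rydberg blockade makes atom arrays analog solvers for the Maximum Weighted Independent Set (MWIS) problem on Unit Disk (UD) graphs~\cite{pichler,ebadi}.
A generic instance of Maximum Independent Set (MIS) has no such geometry and must first be embedded in a larger UD instance.
The Crossing Lattice (CL)~\cite{nguyen} and the parity architecture~\cite{lanthaler} do this with $O(N^2)$ atoms for $N$ vertices, and the prefactor has recently been reduced~\cite{hu}.
These schemes guarantee that ground states encode optimal solutions.
An actual annealer returns excited states, which still have to be interpreted.

De Correc, Ayral and Bertrand~\cite{correc} studied this step for the CL.
When the MIS has $\Theta(N)$ vertices, they showed that discarding defective chains turns an approximation ratio $\rem$ on the embedding graph into a ratio $r$ on the initial graph with
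\begin{equation}\label{eq:barrier}
1-r\le O(N)\,(1-\rem).
\end{equation}
This certifies an optimal solution only for $1-\rem=O(N^{-2})$, and the strategy collapses at the finite density of defects of the Kibble--Zurek scenario.
They expected a density $o(1/N)$ to be required by other strategies too, and similar limits to hold for related embeddings.

Several results offer partial protection.
The redundancy of existing embeddings corrects random bit flips applied to a valid configuration~\cite{pastawski}, and Byun \textit{et al.}~\cite{byun} found a large numerical threshold for this noise.
A domain wall is a different kind of error, since it flips a long segment at a constant energy cost.
Spin systems can compute at finite temperature~\cite{crosson}, and the planar hard-core model is hard to approximate at constant fugacity~\cite{gjm}, but both constructions use gadgets that grow with the problem.
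A thermally and perturbatively stable two-dimensional classical code was recently obtained~\cite{bala}.
Finally, composing a quasilinear probabilistically checkable proof (PCP)~\cite{dinur} with a planar layout, in the manner of Marx~\cite{marx}, protects against worst-case defects.
This loses polylogarithmic factors for sparse graphs, and starts from a formula of size $N^2$ for dense ones.

In this work, we construct an embedding that tolerates both an excess energy linear in $N$ and a finite density of defects, with no loss in solution quality.
For sparse graphs it is only a constant factor larger than the CL.
To our knowledge, neither tolerance had been obtained at constant overhead.
The results are stated in Sec.~\ref{sec:method}, and the embedding is built in Sec.~\ref{sec:lattice}.
In Sec.~\ref{sec:robust} we give the interpretation strategy and prove its robustness.
In Sec.~\ref{sec:discussion} we compare it with Eq.~\eqref{eq:barrier} and show which part of the barrier holds for all embeddings, before concluding in Sec.~\ref{sec:conclusion}.

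\section{Method and definitions}\label{sec:method}

Let $G$ be a graph with $N$ vertices, $m$ edges and MIS size $\MIS$.
Like the CL, our embedding graphs are \textit{king's subgraphs}: atoms occupy sites of $\mathbb{Z}^2$ and are adjacent when both coordinates differ by at most one.
As in Ref.~\cite{correc}, the blockade is ideal.
A configuration is then an independent set $S$, with energy $-W(S)$, where $W$ is the total weight.
We write $\Delta E=\max W-W(S)$ for its excess energy and $\rem=W(S)/\max W$ for its approximation ratio.

We embed a more general problem than MIS.
A \textit{product system} of size $M$ is a set of equations
\begin{equation}\label{eq:system}
a_i(x)\,b_i(x)=c_i(x),\qquad i=1,\dots,M,
\end{equation}
over $\F_2$, where $a_i,b_i,c_i$ are affine functions of $x\in\F_2^M$.
Adding trivial equations or unused unknowns is harmless, so we may take $M$ larger than any given constant.

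Our arrays are made of square \textit{cells} with a bounded number of atoms.
Each cell has a list of allowed patterns, and a cell showing any other pattern is a \textit{defect}.
Random defects are \textit{locally stochastic} with rate $p$ if, for every set $F$ of cells,
\begin{equation}\label{eq:local}
\mathbb{P}(\text{all cells of $F$ are defects})\le p^{|F|}.
\end{equation}
This covers independent defects of density $p$, with arbitrary domains between them.

\begin{theorem}\label{thm:main}
There are constants $c,p_0,\beta_0>0$ and a randomized polynomial-time algorithm with the following property.
From a product system of size $M$, it builds a king's subgraph with $O(M^2)$ atoms and integer weights between $3$ and $16$, together with a polynomial-time interpretation map.
If the system is solvable, then with probability $1-O(M^{-2})$ over the construction, all of the following hold.

(i) Every configuration with $\Delta E\le cM$ is interpreted as a solution.

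(ii) Under every distribution whose defects are locally stochastic with rate $p\le p_0$, the interpretation is a solution with probability at least $1-4\cdot2^{-M}$.

(iii) For every $\beta\ge\beta_0$, the same bound holds in the Gibbs state $\mathbb{P}(S)\propto e^{\beta W(S)}$, once the weights are calibrated.
The calibration lowers some weights by $O(e^{-3\beta})$, by amounts that depend only on $\beta$ and on the type of cell.
\end{theorem}

For MIS, the embedding receives a target size $k\le\MIS$ along with the graph.

\begin{corollary}\label{cor:mis}
With probability $1-O(N^{-2})$ over the construction, Theorem~\ref{thm:main} yields an independent set of $G$ of size at least $k$, with
\begin{equation}
N\le M=O(\min\{N+m,\;N\log N\}).
\end{equation}
For $1/N\le\epsilon\le1$, it yields one of size larger than $k-\epsilon N$, with $M=O(N\log(2/\epsilon))$.
\end{corollary}

Outputs can be verified, so a binary search with $O(\log N)$ targets finds an exact MIS.
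A version with a single array is given in Sec.~\ref{sec:amplification}.

The construction is easier to describe with symbols than with atoms.
Let $\Sigma=\F_{256}^3$, a vector space over $\F_2$ with $q=2^{24}$ elements.
Unless stated otherwise, linearity refers to $\F_2$.
A \textit{network} is a finite set of cells of the square lattice, each with a relation $R\subseteq\Sigma^4$.
The sides of the cells are called \textit{bonds}, and adjacent cells share one.
An \textit{assignment} puts a symbol on each bond.
It \textit{violates} a cell if the four symbols of that cell lie outside $R$, and it is \textit{valid} if it violates none.
A cell is \textit{linear} if $R$ is a subspace.
Bonds not mentioned in the description of a cell are left unconstrained by it.
The following lemma, proved in App.~\ref{app:atoms}, turns networks into atoms.

\begin{lemma}\label{lem:atoms}
A network with $n$ cells is realized by a king's subgraph with $\Theta(n)$ atoms and integer weights between $3$ and $16$, in which each bond is read from $24$ atoms.
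Every violated cell is a defect.
If the network has a valid assignment, the number of defects is at most $\Delta E$.
For $\beta$ above a constant, the calibrated Gibbs state gives an assignment with $v$ violations a probability proportional to $e^{-\beta v}$.
\end{lemma}

\section{Protected lattice and interpretability}\label{sec:lattice}

We first write MIS as a product system (Sec.~\ref{sec:graphs}) and confine the nonlinearity to single symbols (Sec.~\ref{sec:code}).
The remaining linear condition is tested by a square network (Sec.~\ref{sec:checking}), which we then protect at every length scale (Sec.~\ref{sec:protection}).

\subsection{From graphs to product systems}\label{sec:graphs}

Give each vertex $v$ an unknown $x_v$.
A tree of binary adders with $O(N)$ gates tests whether at least $k$ of them equal one.
Each gate contributes one unknown and one equation of the form~\eqref{eq:system}, and one more equation fixes the output.
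Imposing $x_ux_v=0$ on each edge gives $M=O(N+m)$.

For dense graphs we hash the edges.
Let $h=\lceil3\log_2(2/\epsilon)\rceil$ and draw an independent uniform $\xi_{uv}\in\F_2^h$ for each ordered pair of adjacent vertices.
We replace the edge equations by the $hN$ equations
\begin{equation}\label{eq:hash}
x_u\sum_{v\sim u}\xi_{uv}\,x_v=0\qquad\text{for all }u.
\end{equation}
Independent sets satisfy them.
Conversely, let $x$ satisfy them and let $U$ be the set of selected vertices with a selected neighbor.
For each $u\in U$, the nonempty sum of $\xi_{uv}$ over the neighbors $v\in U$ vanishes.
For a fixed $U$ this has probability $2^{-h|U|}$.
The probability that it happens for some $U$ with at least $j_*=\lceil\epsilon N\rceil$ vertices is at most
\begin{equation}
\sum_{j\ge j_*}\Big(\frac{eN}{j\,2^h}\Big)^{j}
\le2\Big(\frac{\epsilon^2}{2}\Big)^{j_*}
\le\frac{2j_*^2}{2^{j_*}N^2}=O(N^{-2}).
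\end{equation}
Otherwise, deselecting $U$ always leaves an independent set of size larger than $k-\epsilon N$.
For $\epsilon=1/N$ nothing is lost.
This reduces Corollary~\ref{cor:mis} to Theorem~\ref{thm:main}.

\subsection{Separating the nonlinearity}\label{sec:code}

This step uses codes that are compatible with multiplication, a standard tool for short proof systems~\cite{bkkms,bhirw}.
We need the following published facts.
For every power $g\ge16$ of $16$, the tower of Garcia and Stichtenoth~\cite{gs} provides a curve over $\F_{256}$ of genus at most $g$, with a rational point $P_\infty$ and $15g$ further rational points.
Let $\cL_u$ be the space of functions whose only pole is at $P_\infty$, with order at most $u$.
A nonzero element of $\cL_u$ has at most $u$ zeros, and $\cL_u\cL_{u'}\subseteq\cL_{u+u'}$.
By the Riemann--Roch theorem, $\dim_{\F_{256}}\cL_{2g}>g$, and $\cL_{3g}$ can interpolate arbitrary values at any $g$ of the $15g$ points~\cite{stichtenoth}.
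Bases of the spaces $\cL_u$, $u\le6g$, given by their values at these points, are computable in polynomial time~\cite{shum}.

Choose $M\le g<16M$ and set $L=14g$.
Pick distinct points $P_1,\dots,P_M,X_1,\dots,X_L$ among the $15g$.
Call $(\phi,\psi,\chi)\in\cL_{3g}\times\cL_{3g}\times\cL_{6g}$ \textit{admissible} if there is $x\in\F_2^M$ such that, for all $i\le M$,
\begin{equation}\label{eq:admissible}
(\phi,\psi,\chi)(P_i)=(a_i(x),b_i(x),c_i(x)).
\end{equation}
The values of admissible triples at $X_1,\dots,X_L$ form an affine subspace $y^0+\cC$ of $\Sigma^L$, computable by linear algebra.
For a word $y\in\Sigma^L$, we say that position $i$ is \textit{good} if the third component of $y_i+y^0_i$ is the product of the first two.

\begin{lemma}\label{lem:code}
If the system is solvable, some word of $\cC$ has only good positions.
Conversely, a solution can be computed in polynomial time from any word $y$ that is within Hamming distance $g$ of $\cC$ and has fewer than $g$ positions that are not good.
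\end{lemma}

\begin{proof}
Given a solution, interpolate $\phi$ and $\psi$ and take $\chi=\phi\psi$.

Conversely, let $y+y^0$ be within distance $g$ of the values of an admissible triple.
Then $\phi\psi-\chi\in\cL_{6g}$ has more than $12g$ zeros, so it vanishes.
We recover $\phi$ by the usual error-locator method~\cite{sv}.
Let $\alpha_i$ be the first component of $y_i+y_i^0$, and solve the linear equations $\Lambda(X_i)\alpha_i=\Theta(X_i)$ for $0\ne\Lambda\in\cL_{2g}$ and $\Theta\in\cL_{5g}$.
A solution exists, because $\Lambda$ can be chosen to vanish at the errors.
For any solution, $\Theta-\Lambda\phi$ has at least $13g$ zeros and vanishes.
Hence $\phi(X_i)=\alpha_i$ at the $12g$ or more points where $\Lambda\neq0$, which determines $\phi$.
The same method gives $\psi$, and thus $\chi$.
Equation~\eqref{eq:admissible} is now a solvable linear system in $x$, and each of its solutions satisfies Eq.~\eqref{eq:system}.
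\end{proof}

\subsection{Checking lattice}\label{sec:checking}

A \textit{check} on a word $y$ is a map $y\mapsto\sum_iH_i(y_i)$ with linear $H_i:\Sigma\to\Sigma$.
A \textit{random check} for a subspace is uniform among the checks that vanish on it.
It vanishes on a given word outside the subspace with probability $1/q$.

A \textit{wire} is a straight run of bonds, constrained to be equal by the cells it passes through.
A line of linear cells crossing a family of wires can enforce a check.
The cell on wire $i$ transmits $y_i$, and adds $H_i(y_i)$ to a running sum carried along the line.
Cells on no wire just pass the sum on.
If the line is a closed loop, or if both ends are pinned to zero, its bonds can be filled without violation exactly when the check vanishes.

Let $J$ be the least integer with $2^J\ge8L$, so that $2^J<16L$.
The \textit{checking lattice} $\cN_J$ is a square network whose side $\ell_J\ge4L$ is fixed below.
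In its upper left corner, $L$ vertical wires cross $4L$ rows.
Each row enforces an independent random check for $\cC$, with pinned ends.
All other cells are unconstrained.
The top bonds of the wires are the \textit{terminals}.
Every word of $\cC$ is the terminal word of a valid assignment.

\begin{lemma}\label{lem:checking}
Fix, independently of the checks, a family $\cD$ of at most $q^{L/2}$ sets of at most $L/2$ cells.
With probability at least $1-q^{-L}$, every assignment whose violations lie in some $D\in\cD$ has a terminal word within distance $|D|$ of $\cC$.
\end{lemma}

\begin{proof}
The symbols on the wires are determined by the terminal word and by one jump at each cell of $D$.
There are thus at most $q^{L/2}q^{L}q^{L/2}=q^{2L}$ choices for $D$ and these symbols.
At least $3L$ rows avoid $D$.
Fix a choice in which none of these rows is crossed by a word of $\cC$.
Their checks all vanish with probability at most $q^{-3L}$, so a union bound excludes all such choices.
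Some row is therefore crossed by a word of $\cC$, and at most $|D|$ jumps separate it from the terminals.
\end{proof}

The restriction on $\cD$ matters: there are $2^{\Theta(L\log L)}$ ways to place $\Theta(L)$ violations in $\cN_J$.
The protection below removes this logarithm, and removes a finite density of sparse violations at the same time.

\subsection{Protection at all scales}\label{sec:protection}

We use a hierarchy of blocks, in the tradition of G\'acs~\cite{gacs} and of robust tilings~\cite{drs}, with checksums as in Ref.~\cite{huang}.
As in Refs.~\cite{gacs,yamasaki}, the overheads of the levels have a convergent product.
Here each level is a thin frame of linear checks.
Its parameters are
\begin{gather}
t_j=j^2,\qquad d_j=j^5,\qquad \rho_j=4jd_j,\nonumber\\
f_j=\rho_j+10\rho_j(d_j+1).
\end{gather}
Fix a constant $j_0\ge33$ with
\begin{equation}\label{eq:j0}
\sum_{j\ge j_0}f_j2^{-j}\le10^{-3},
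\end{equation}
and take $M$ large enough that $J\ge j_0$.
For $j\ge j_0-1$, set $\ell_j=2^j(1-\sum_{i=j_0}^jf_i2^{-i})$.
These integers satisfy $2^{j-1}\le\ell_j\le2^j$ and $\ell_j+f_j=2\ell_{j-1}$.

For $j=J,J-1,\dots,j_0$, we cut $\cN_j$ into $2^{J-j}\times2^{J-j}$ \textit{blocks} of side $\ell_j$.
We obtain $\cN_{j-1}$ by replacing each block $B$ with a \textit{tile} of side $\ell_j+f_j$, built as follows.

Place $B$ in the lower left corner of a square of side $\ell_j+\rho_j$, and surround this square with $5\rho_j(d_j+1)$ concentric loops of cells.
From each of the $4\ell_j$ boundary bonds of $B$, called \textit{ports}, a \textit{data wire} runs straight to the boundary of the tile.
On each side, the remaining $\rho_j$ rows or columns of the inner square carry \textit{checksum wires}.
These run from the boundary of the inner square, where they are unconstrained, to the boundary of the tile.
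Wires of adjacent tiles meet end to end.
The terminals of $\cN_{j-1}$ are the outer ends of the data wires that start at the terminals of $\cN_j$.

The loops are grouped into $d_j+1$ identical \textit{rings} of $5\rho_j$ consecutive loops, and each loop enforces one check.
In each ring, $\rho_j$ loops impose $H_By=0$ on the symbols $y$ of all the data wires.
For each side, $\rho_j$ further loops impose that the checksum wires carry $K_ju$, where $u$ lists the data symbols of that side from left to right or from bottom to top.
Let $\mathcal{P}_B$ be the subspace of port words of valid assignments of $B$.
We require two properties of the linear maps $H_B$ and $K_j$.

(H) The map $H_B$ vanishes on $\mathcal{P}_B$.
It is nonzero on every $y\notin\mathcal{P}_B$ within distance $2t_j$ of the port word of an assignment of $B$ with at most $2t_j$ violations.

(K) Every nonzero word $(u,K_ju)$ has more than $2d_j$ nonzero symbols.

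Such maps are found in polynomial time, with overall probability $1-O(M^{-2})$ (App.~\ref{app:choice}).
A valid assignment of $\cN_j$ extends to a valid assignment of $\cN_{j-1}$ with the same terminal word: propagate the data, set the checksums, and fill the loops.

The last network, $\cN_{j_0-1}$, is the \textit{protected lattice}.
It is linear and has side $2^J=O(M)$.
Each block or tile of level $j$ corresponds to one of its dyadic squares of side $2^j$.

A set of cells of the protected lattice is \textit{clustered} if, for $j_0\le j\le J$, every dyadic square of side $2^j$ contains either none of its cells or at least $t_j$ of them.
Given any set $F=F_{j_0-1}$, define $F_j$ by emptying the squares of side $2^j$ that contain fewer than $t_j$ cells of $F_{j-1}$.
These squares, and their tiles and blocks, are said to be \textit{cleared}.
The final set $F_J\subseteq F$ is clustered, because later steps keep or empty smaller squares entirely.
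We call it the \textit{core} of $F$.
The key property of the protected lattice, proved in App.~\ref{app:repair}, is that only the core matters.

\begin{lemma}\label{lem:repair}
Let $A=2^{4j_0+2}$.
There are at most $A^s$ clustered sets of $s$ cells.
Moreover, there are families $\cD_s$, depending only on $J$ and $s$, each made of at most $A^s$ sets of at most $2s$ cells of $\cN_J$, with the following property.
Suppose (H) and (K) hold, and the violations of an assignment of the protected lattice have a core of size $s$.
Then some assignment of $\cN_J$ has its violations inside a member of $\cD_s$, and the two terminal words differ in at most $g/2$ positions.
\end{lemma}

\section{Robustness to defects}\label{sec:robust}

\subsection{Interpretation strategy}

Above terminal $i$ of the protected lattice we add one cell, called a \textit{cap}, whose relation states that position $i$ is good.
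The $L$ caps are the only nonlinear cells.
The embedding graph is the realization of this network by Lemma~\ref{lem:atoms}, and it has $O(M^2)$ atoms.
If the system is solvable, the network has a valid assignment by Lemma~\ref{lem:code}.
The interpretation strategy reads the terminal word, runs the algorithm of Lemma~\ref{lem:code}, and verifies the result.

Set $c=1/\log_2A$.
The family $\cD=\bigcup_{s\le cg}\cD_s$ has at most $2A^{cg}=2^{g+1}\le q^{L/2}$ members, each with at most $2cg\le g/2$ cells.
It does not depend on the checks, so Lemma~\ref{lem:checking} applies.
From now on we assume its conclusion, together with (H) and (K).
All three hold with probability $1-O(M^{-2})$.

Call \textit{obstruction} either a clustered set of more than $cg$ cells or a set of $g$ caps.
Every obstruction has more than $cg\ge cM$ cells.
Since there are at most $2^{14g}\le A^g$ sets of caps, at most $2A^s$ obstructions have size $s$.

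\begin{proposition}\label{prop:obstruction}
The interpretation returns a solution unless all the cells of some obstruction are violated.
\end{proposition}

\begin{proof}
Suppose no obstruction is fully violated.
Then the core of the violated linear cells has size $s\le cg$.
By Lemmas~\ref{lem:repair} and~\ref{lem:checking}, the terminal word is within distance $g/2+2s\le g$ of $\cC$.
Fewer than $g$ caps are violated, so Lemma~\ref{lem:code} applies.
\end{proof}

We now deduce the three parts of Theorem~\ref{thm:main}.

\subsection{Worst-case and stochastic defects}

If $\Delta E\le cM$, at most $cM$ cells are violated, by Lemma~\ref{lem:atoms}.
This is too few to contain an obstruction, which proves (i).

Set $p_0=A^{-2}$.
Under Eq.~\eqref{eq:local} with $p\le p_0$, the failure probability is at most
\begin{equation}\label{eq:union}
\sum_{s>cM}2A^sp_0^s\le4A^{-cM}=4\cdot2^{-M},
\end{equation}
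which proves (ii).

\subsection{Thermal defects}

A Gibbs state need not satisfy Eq.~\eqref{eq:local}, since a wrong logical state could in principle gain an extensive entropy.
Linearity prevents this.
Let $\eta=e^{-\beta}$.
By Lemma~\ref{lem:atoms}, an assignment $z$ has a probability proportional to the product over cells of the factors $\eta+(1-\eta)\mathbf{1}_R(z)$.
We claim that, for every set $F$ of cells,
\begin{equation}\label{eq:gibbs}
\mathbb{P}(\text{all cells of $F$ are violated})\le q^{L}(q^4\eta)^{|F|}.
\end{equation}

Let $\Pi(z)$ be the product of the factors of the linear cells outside $F$.
The assignments violating all of $F$ have total weight at most $\eta^{|F|}\sum_z\Pi(z)$.
Fix a valid assignment $z^*$, and let $\mathcal{Z}$ be the set of assignments that agree with it on the terminals and on the bonds of $F$.
These satisfy the caps and the cells of $F$, so the partition function is at least $\sum_{z\in\mathcal{Z}}\Pi(z)$.
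Expanding the product, as in the random-cluster representation~\cite{fk}, writes $\Pi$ as a positive combination of indicator functions of subspaces that contain $z^*$.
In each subspace, pinning at most $L+4|F|$ symbols to their values in $z^*$ retains at least a fraction $q^{-L-4|F|}$ of the elements.
This proves Eq.~\eqref{eq:gibbs}.

For an obstruction, $L=14g<14|F|/c$.
The bound is then at most $p^{|F|}$ with $p=q^{4+14/c}e^{-\beta}$.
For $\beta$ above a constant $\beta_0$, Lemma~\ref{lem:atoms} applies and $p\le p_0$, so Eq.~\eqref{eq:union} holds again.
This proves (iii) and completes the proof of Theorem~\ref{thm:main}.

\section{Discussion: asymptotic behavior}\label{sec:discussion}

\subsection{Error amplification}\label{sec:amplification}

The MWIS of our array has weight $\Theta(M^2)$.
For a graph with $m=O(N)$ and the target $k=\MIS$, part (i) therefore reads
\begin{equation}\label{eq:exact}
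1-\rem\le c'/N\quad\Longrightarrow\quad r=1,
\end{equation}
for a constant $c'>0$.
For arbitrary graphs, the threshold is $c'/(N\log N)$.
Equation~\eqref{eq:barrier} certifies $r=1$ only at $1-\rem=O(N^{-2})$, and this is intrinsic to the CL, where a suboptimal independent set is encoded at a constant excess energy~\cite{correc}.
The window for exact interpretation is thus wider by a factor of order $N$, or $N/\log N$, at the price of $O(\log N)$ targets.

The change is larger for random defects.
Reference~\cite{correc} writes their number as $N^\gamma$, and its deselection strategy requires $\gamma<1$.
In our Gibbs state each cell is defective with probability at least $e^{-16\beta}/2$ (App.~\ref{app:calibration}).
For sparse graphs, parts (ii) and (iii) thus reach $\gamma=2$, the largest possible value.
The requirement of a density $o(1/N)$ is not a property of UD embeddings in general.

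The search over targets can be avoided if an approximate answer is enough.
Take $\epsilon N$ to be an integer, and place side by side the arrays for the targets $0,\epsilon N,2\epsilon N,\dots$, using the second part of Corollary~\ref{cor:mis}.
Excess energies add and the Gibbs state factorizes, so (i) and (iii) apply to the array with the largest feasible target.
For any graph, a single sample from $O(N^2\epsilon^{-1}\log^2(2/\epsilon))$ atoms then gives an independent set of size at least $\MIS-2\epsilon N$.
Under the assumption $\MIS=\Theta(N)$ of Ref.~\cite{correc}, any fixed ratio $r<1$ is reached with $O(N^2)$ atoms at a constant temperature.

\subsection{Approximability theory consequences}

For worst-case defects, the scale $1/N$ in Eq.~\eqref{eq:exact} cannot be improved much by any embedding or strategy.
This follows from the classical shifting technique~\cite{hm,hunt}, which we recall in the form needed here.

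\begin{proposition}\label{prop:limit}
Suppose that instances $(G,k)$ are embedded in polynomial time into UD graphs with $\Nem$ atoms, arbitrary positive weights, and interatomic distances at least a fixed fraction of the blockade radius.
Suppose that a polynomial-time map finds an independent set of size $k$, when one exists, from every configuration with $\rem\ge1-\epsilon$.
Then these instances can be solved classically in time
\begin{equation}
2^{O(\min\{1/\epsilon,\sqrt{\Nem}\})}\Poly(N).
\end{equation}
\end{proposition}

\begin{proof}
Cut the plane into vertical strips one blockade radius wide, numbered modulo $b$.
Removing the strips of one class leaves noninteracting ribbons, which a transfer matrix solves in time $2^{O(b)}\Poly(N)$.
For $b=\lceil1/\epsilon\rceil$, some class carries at most a fraction $\epsilon$ of the optimal weight, so trying all classes gives $\rem\ge1-\epsilon$.
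For $b=\lceil\sqrt{\Nem}\rceil$, some class has at most $b$ atoms, and enumerating their states gives a ground state.
\end{proof}

Assume that, for every $\delta>0$, no randomized algorithm solves 3SAT formulas of size $s$ in time $2^{O(s^{1-\delta})}$.
This is weaker than the randomized exponential time hypothesis, on which we do not rely; see Ref.~\cite{brunner} for assumptions of this type.
Since 3SAT reduces with linear size to MIS on graphs of bounded degree~\cite{gjs}, no embedding of these graphs achieves $\epsilon=N^{-1+\delta}$ or $\Nem=N^{2-\delta}$.
Both exponents in Theorem~\ref{thm:main} are therefore optimal.

Theorem~\ref{thm:main} also strengthens the limits on solvers.
A formula of size $s$ is a product system with $M=O(s)$.
An algorithm that reaches the situation of (i), (ii) or (iii) in time $T(\Nem)$ thus solves 3SAT in time $T(O(s^2))+\Poly(s)$.
In particular, an approximation scheme for MWIS on king's subgraphs with run time $2^{\tau(1/\epsilon)}\Poly(\Nem)$, for increasing $\tau$, gives a randomized 3SAT algorithm with run time $2^{\tau(O(s))}\Poly(s)$.
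Earlier reductions of this kind~\cite{marx,caceres} either lose the blowup of a PCP or start from a formula that already has a gap.

Unless $\mathrm{NP}\subseteq\mathrm{BQP}$, no polynomial-time quantum solver can produce locally stochastic defects of rate $p_0$ on all solvable arrays.
Yet shifting reaches a density $O(1/\log M)$ in classical polynomial time.
The two facts are compatible because shifting is free to line up its defects along the cuts.
Interpretability depends on the arrangement of the defects, and their density alone does not decide it.

\section{Conclusion and outlook}\label{sec:conclusion}

We built a UD embedding whose defective configurations are interpreted exactly and in polynomial time.
It separates the barrier of Ref.~\cite{correc} into two parts.
For worst-case defects, a relative error close to $1/N$ is a limit for all embeddings, and our array attains it without degrading the solution.
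For locally stochastic or thermal defects, a finite density is tolerable, at a constant overhead for sparse graphs.

These are asymptotic statements.
The constants in our proof are far too large for an experiment, and we do not claim that an annealer prepares the required states efficiently.
The thermal result needs weights calibrated for the actual temperature, and we ignored the van der Waals tail.
Combining our frames with a perturbatively stable code~\cite{bala} might lift these two restrictions.
It also remains open whether the factor $\log^2N$ is needed for exact solutions on dense graphs.

\appendix

\section{Repairing the protected lattice}\label{app:repair}

\subsection{Choice of the checks}\label{app:choice}

Consider level $j$ and let $\Omega_j=q^{2jd_j}$, so that $q^{\rho_j}=\Omega_j^2$.
Two assignments of a block with the same violated cells, and the same symbols on these cells, differ by a valid assignment.
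The class modulo $\mathcal{P}_B$ of a word $y$ in (H) is therefore determined by at most $2t_j$ cells with their symbols, and at most $2t_j$ ports with their alterations.
The number of classes is at most
\begin{equation}
(4^jq^4+1)^{2t_j}(2^{j+2}q+1)^{2t_j}\le q^{4jt_j}\le\Omega_j.
\end{equation}
If $H_B$ consists of $\rho_j$ independent random checks for $\mathcal{P}_B$, then (H) fails with probability at most $1/\Omega_j$.

Likewise, at most $(2^jq+1)^{2d_j}\le\Omega_j$ words $(u,u')$ have at most $2d_j$ nonzero symbols.
For a uniformly random $K_j$, a nonzero such word satisfies $u'=K_ju$ with probability at most $q^{-\rho_j}$.
Hence (K) also fails with probability at most $1/\Omega_j$.

If $\Omega_j\le M^4$, we test these properties by enumeration and linear algebra, and redraw up to $M$ times.
Otherwise one draw fails with probability below $M^{-4}$.
There are $O(M^2)$ blocks in total, so all draws succeed with probability $1-O(M^{-2})$.

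\subsection{One step of the repair}

Let $z$ be an assignment of the protected lattice and $F$ its set of violated cells.
We construct assignments $z_j$ of $\cN_j$, and sets $D_j$ of \textit{marked} cells that contain all their violations.
For each block $B$ of level $j$, with dyadic square $\square_B$, we maintain
\begin{equation}\label{eq:invariant}
|D_j\cap B|\le\kappa_j\,|F_j\cap\square_B|,
\end{equation}
where $\kappa_j=\prod_{i=j_0}^{j}(1+8t_i/d_i)\le2$.
We start from $z_{j_0-1}=z$ and $D_{j_0-1}=F$.

Suppose $z_{j-1}$ and $D_{j-1}$ are constructed.
The tile $T$ of a block $B$ consists of four blocks of level $j-1$.
Its number of marks is thus
\begin{equation}\label{eq:marks}
Y_T\le\kappa_{j-1}|F_{j-1}\cap\square_B|.
\end{equation}
Call $T$ \textit{heavy} if $Y_T>d_j$.
A cleared tile has $Y_T<2t_j$ and is not heavy.

A tile that is not heavy has a ring without marks, and we choose one.
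Each wire is constant across this ring, and we call its symbol the \textit{reading} of the wire.
Readings have two properties.

First, two adjacent tiles that are not heavy have equal readings on their common side.
Indeed, both readings have the form $(u,K_ju)$.
They can differ only on wires that contain a marked cell, hence in at most $2d_j$ positions, and (K) applies.

Second, the data readings $y$ of a cleared tile belong to $\mathcal{P}_B$.
Indeed, $H_By=0$, the block has at most $2t_j$ violations, and $y$ differs from its port word in at most $2t_j$ positions, so (H) applies.

We now define $z_j$.
On a side of a block, we use the data readings of a cleared tile if one borders that side.
This is consistent by the first property.
Otherwise we use the symbols of $z_{j-1}$ at the outer ends of the data wires.
Inside a cleared block, we take a valid completion, which exists by the second property, and we put no marks.
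Inside any other block we keep $z_{j-1}$, and we mark three kinds of cells:

(a) the cells of $B$ that were already marked;

(b) the cell of $B$ at the end of each data wire of $T$ that contains a marked cell;

(c) the cell of $B$ at each port whose symbol has changed although its data wire in $T$ has no mark.

Every violation of $z_j$ is then marked.
Rules (a) and (b) produce at most $Y_T$ marks, since each cell lies on at most one data wire.
We call the marks of rule (c) \textit{fresh}.
For a fresh mark, the wire is constant throughout $T$, so the new symbol must be the reading of a cleared neighbor.
If $T$ is not heavy, this reading equals that of $T$, which is the old symbol.
Fresh marks therefore occur only in heavy tiles.
Each requires a marked cell on the same wire in the cleared neighbor, so there are at most $8t_j$ of them.

A block that is not cleared thus has at most $(1+8t_j/d_j)Y_T$ marks, and $F_j=F_{j-1}$ in its square.
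With Eq.~\eqref{eq:marks}, this proves Eq.~\eqref{eq:invariant}.
At the last level, $|D_J|\le2|F_J|$.

Terminal symbols change only in the cleared tiles of the top row, and in at most $2t_j$ positions for each.
By Eq.~\eqref{eq:j0}, the total number of changes is at most
\begin{equation}
\sum_{j=j_0}^J2t_j2^{J-j}\le10^{-3}\cdot16L<g/2.
\end{equation}

\subsection{Counting the surviving marks}

It remains to bound the number of possible sets $D_J$, by a multiscale entropy estimate in the spirit of Ref.~\cite{fs}.
Let $s=|F_J|$.
If $s=0$ then $D_J$ is empty, so let $s\ge1$.

A clustered set of $s$ cells meets at most $s/t_j$ squares of side $2^j$ for $j\ge j_0$.
We describe it by its quadtree, giving for each nonempty square four bits that say which quarters are nonempty.
This takes at most
\begin{equation}
4s\Big(j_0-1+\sum_{j\ge j_0}j^{-2}\Big)\le4j_0s
\end{equation}
bits, and the description is self-delimiting.
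There are hence at most $2^{4j_0s}\le A^s$ such sets.

Marks never leave their dyadic square.
A square of side at least $2^{j_0}$ that misses $F_J$ is cleared or lies in a larger cleared square, so all its marks are eventually erased.
A square that meets $F_J$ is not cleared, and neither is any square containing it.
Rules (a) and (b) are fixed by the geometry.
Thus $D_J$ is determined by $F_J$ and by the fresh marks created in squares that meet $F_J$.

In such a square of level $j$, the sets $F_{j-1}$ and $F_J$ coincide.
By Eq.~\eqref{eq:marks}, at most $2s/d_j$ of these squares are heavy.
We append one bit per square to say whether it is heavy, which takes at most $s$ bits in total.
For each heavy square we append $8t_j$ entries of $2j$ bits, each naming a cell of the block or none.
This takes at most
\begin{equation}
\sum_{j\ge j_0}\frac{2s}{d_j}\cdot8t_j\cdot2j=32s\sum_{j\ge j_0}j^{-2}\le s
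\end{equation}
bits.
The whole description is self-delimiting, has at most $(4j_0+2)s$ bits, and is decoded without reference to the relations of the cells.
Let $\cD_s$ be the family of sets of size at most $2s$ that have such a description.
Then $|\cD_s|\le A^s$ and $D_J\in\cD_s$, which proves Lemma~\ref{lem:repair}.

\section{Atomic realization of the cells}\label{app:atoms}

\subsection{Universal cell}

Planar blockade gadgets can realize any Boolean circuit~\cite{nguyen,stastny}.
We give a short construction to establish the uniqueness property needed here.

Consider a solvable system of constraints, each requiring exactly one of two, three or four Boolean variables to equal one.
Represent each variable by an atom and each constraint by a clique, and give each atom a weight equal to its number of constraints.
The weight of an independent set counts the satisfied constraints, so the MWISs are exactly the solutions.

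A constraint on two variables is a negation.
A path with an even number of negations copies a variable, and three paths from one atom give a fan-out.
Now take one constraint on $e_{00},e_{01},e_{11},e_{10}$, in this cyclic order, and four constraints on
\begin{gather}
\{e_{00},e_{01},u\},\qquad\{e_{01},e_{11},\bar v\},\nonumber\\
\{e_{11},e_{10},\bar u\},\qquad\{e_{10},e_{00},v\}.
\end{gather}
Each value of $(u,v)$ has a unique solution, in which $e_{uv}=1$, $\bar u=1-u$ and $\bar v=1-v$.
The incidence graph is planar, with all variables on the outer face and $u,\bar v,\bar u,v$ in cyclic order.
This gadget provides both a crossing and, through $e_{11}$, an AND gate.

Draw in a square a circuit with $24$ inputs on each side, placed at matching positions on opposite sides and away from the corners.
For each pattern $y\in\Sigma^4$, let it compute a \textit{flag} bit equal to one exactly when the input is $y$.
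The gadgets above turn it into a planar system whose incidence graph has degree at most four, with one solution for each input.

Magnify the drawing and place it on the king's lattice.
A variable becomes an atom with up to four diagonal legs.
A constraint becomes two to four atoms of a $2\times2$ plaquette, each with an outward diagonal leg.
Each incidence becomes an induced path of even length, kept away from the other paths.
Parity is adjusted by replacing three steps $(1,1)$ by the four steps $(1,0),(1,1),(1,1),(0,1)$, or a rotation of these.
Only the input atoms lie on the boundary of the square, and one path leaves each of them perpendicularly.

After multiplying the weights by four, we obtain a fixed graph $\Gamma$ with weights between $4$ and $16$.
For each input $y$ it has exactly one MWIS $S_y$, of a common weight $W^*$, and $S_y$ contains the flag atom of $y$ and no other flag.
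Every other independent set has weight at most $W^*-4$.

For a cell with relation $R$, we lower by one the weight of the flag of each $y\notin R$.
The allowed patterns are the sets $S_y$ with $y\in R$.
They have weight $W^*$, and every other pattern has weight at most $W^*-1$.
We place one copy of $\Gamma$ in each cell of the network, identifying the input atoms of a shared bond and adding their two weights of $4$.
No other adjacency arises between cells.
The total weight is the sum of the weights of the cells.
A valid assignment gives weight $W^*$ in every cell, so each defect costs at least one unit of excess energy.

\subsection{Calibration}\label{app:calibration}

Lower the weight of the flag of $y$ by a further $\theta_y\ge0$, and write $\lambda_y=e^{-\beta\theta_y}$.
Let $\eta_y=1$ for $y\in R$ and $\eta_y=e^{-\beta}$ otherwise.
The partition function of one cell with input $y$ is
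\begin{equation}
Z(y)=e^{\beta W^*}\eta_y\,[\lambda_y+\pi_y(\lambda)].
\end{equation}
Here $\pi_y$ collects the patterns other than $S_y$.
It is a polynomial of degree at most one in each of the $q^4$ variables, with nonnegative coefficients of sum at most $\zeta=2^{|\Gamma|}e^{-3\beta}$.

For $\beta$ above a constant, $q^4\zeta\le1/2$.
The map $\lambda_y\mapsto1-\pi_y(\lambda)$ then sends $[1/2,1]^{q^4}$ into itself and is a contraction with ratio at most $1/2$ in the maximum norm.
At its fixed point, $Z(y)=e^{\beta W^*}\eta_y$ and $\theta_y\le2\zeta/\beta$.
Given the input atoms, the cells are independent.
An assignment therefore has a probability proportional to the product of the factors $\eta_y$, that is, to $e^{-\beta v}$.
This completes the proof of Lemma~\ref{lem:atoms}.

The fixed point is computed by iteration.
Errors of $1/(\beta\Nem)$ on the weights change any probability by a factor of at most $e^2$, so finite precision is enough.
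Finally, given its input, a cell has at most one allowed pattern, and removing the flag atom from it creates a defect at a cost of at most $16$.
Each cell is thus defective with probability at least $e^{-16\beta}/2$.

\end{document}
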